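\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathcal{R}}

\title{Region intersection graphs, string graphs, and the Erd\H os--Hajnal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{region intersection graph} over a graph $H$ is the intersection graph of a family of connected subgraphs of $H$. When $H$ is planar, these are the \emph{string graphs}. We prove the Erd\H os--Hajnal conjecture for region intersection graphs over every proper minor-closed class. More strongly, for every $\epsilon>0$ there is $\delta>0$, depending also on the class, such that each of these graphs on $n$ vertices has a clique of size $n^{\delta}$ or can be colored with $n^{\epsilon}$ colors.

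We also show that if such a graph has no $K_{t,t}$ subgraph, then it has $O(t^2n)$ edges. No exponent smaller than $2$ works for all classes, although the answer for string graphs is of order $(t\log t)n$.

The proofs use the method of Fox, Pach, and Suk, in which separators reduce a problem to the dense case. The main new ingredient is that a dense region intersection graph contains a dense string graph or a clique of size $\Omega(\sqrt n)$.
\end{abstract}

\section{Introduction}

A \emph{region} in a graph $H$ is a nonempty set of vertices that induces a connected subgraph. A graph $G$ is a \emph{region intersection graph} over $H$ if one can assign a region $R_v$ to each $v\in V(G)$ so that distinct vertices $u,v$ are adjacent exactly when $R_u\cap R_v\ne\emptyset$. We call $H$ the \emph{host}. This notion is due to Lee~\cite{Le17}. Over trees one gets the chordal graphs. Over planar graphs one gets the \emph{string graphs}, the intersection graphs of curves in the plane.

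A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs. One of the central open questions of Ramsey theory concerns such classes.

\begin{conjecture}[Erd\H os and Hajnal \cite{EH89}]\label{EH}
For every hereditary class other than the class of all graphs, there is $c>0$ such that each $n$-vertex member has a clique or an independent set of size at least $n^c$.
\end{conjecture}

Tomon~\cite{To24} proved Conjecture~\ref{EH} for string graphs. It is also known for graphs with no induced five-cycle~\cite{CSSS23} and, by recent work of Nguyen~\cite{Ng26} and of Huang, Zhou, and Zhou~\cite{HZZ26}, for graphs with no induced path of a given length. The last two results do not apply to region intersection graphs, as all paths and cycles are string graphs.
\smallskip

Let $\RR_h$ be the class of region intersection graphs over hosts with no $K_h$ minor. It is tempting to treat $\RR_h$ as Tomon treated string graphs. A sparse string graph has a small separator, and the same is true in $\RR_h$ \cite{Le17,KL24}. A dense string graph contains a dense incomparability graph, by a theorem of Fox and Pach~\cite{FP12}, and Tomon works with the underlying partial order. So it would be enough to extend the theorem of Fox and Pach to $\RR_h$.

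As we will see, this extension is false. Nevertheless, the conjecture holds for every class of region intersection graphs.

\begin{theorem}\label{main}
Let $\mathcal H$ be any class of graphs. Either every graph is a region intersection graph over a member of $\mathcal H$, or there is $c>0$ such that every $n$-vertex region intersection graph over a member of $\mathcal H$ has a clique or an independent set of size at least $n^c$.
\end{theorem}

If the $1$-subdivision of $G$ is a minor of $H$, then $G$ is a region intersection graph over $H$: let $R_v$ be the union of the branch sets of $v$ and of the edges at $v$. Hence, it suffices to prove Theorem~\ref{main} for the classes $\RR_h$. For string graphs, Fox, Pach, and Suk~\cite{FPS24} strengthened Tomon's theorem by finding almost linear independent sets when the clique number is small. We get a bound of the same form.

\begin{theorem}\label{ind}
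For every $h$, there is $c>0$ such that the following holds for all $n\ge r\ge2$. Every $K_r$-free graph in $\RR_h$ with $n$ vertices has an independent set of size at least
\[n\left(\frac{c\log r}{\log n}\right)^{2\log r}.\]
\end{theorem}

The case $\epsilon=1/2$ of the next statement gives Theorem~\ref{main}.

\begin{corollary}\label{color}
For every $h$ and $\epsilon>0$, there is $\delta>0$ such that every $n$-vertex graph in $\RR_h$ with no clique of size at least $n^\delta$ has chromatic number at most $n^\epsilon$.
\end{corollary}

We turn to the problem of Zarankiewicz. A string graph with $n$ vertices and no $K_{t,t}$ subgraph has $O((t\log t)n)$ edges, and this is tight~\cite{FP14,Le17}. For $\RR_h$, the theorems of Bourneuf, Buci\'c, Cook, and Davies~\cite{BBCD24} and of Gir\~ao and Hunter~\cite{GH25} on induced subdivisions give the bound $t^{C}n$, where $C$ depends on $h$. We determine the best exponent that does not depend on $h$.

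\begin{theorem}\label{upper}
For every $h$, there is $C$ such that the following holds for all $r,t\ge2$. Every $n$-vertex graph in $\RR_h$ that contains neither $K_r$ nor $K_{t,t}$ as a subgraph has at most $C(r^2+t\log t)n$ edges. In particular, forbidding only $K_{t,t}$ gives $O_h(t^2n)$ edges.
\end{theorem}

\begin{theorem}\label{lower}
For every $\epsilon>0$, there is $h$ such that for all large $n$, the class $\RR_h$ contains a graph with $n$ vertices and $(1-o(1))\binom n2$ edges that has no $K_{t,t}$ subgraph with $t\ge n^{1/2+\epsilon}$.
\end{theorem}

Disjoint unions of these graphs show that the exponent $2$ in Theorem~\ref{upper} cannot be lowered. Incomparability graphs are string graphs (see \cite{FP12}), and dense string graphs contain $K_{t,t}$ with $t=\Omega(n/\log n)$. So Theorem~\ref{lower} also shows that the theorem of Fox and Pach fails in $\RR_h$ for large $h$. Our positive results all come from the following substitute.

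\begin{theorem}\label{structure}
For every $h$ and $\epsilon>0$, there is $\delta>0$ such that every graph in $\RR_h$ with $n$ vertices and at least $\epsilon n^2$ edges contains
\begin{enumerate}
\item a clique of size at least $\delta\sqrt n$, or
\item a subgraph with at least $\delta n^2$ edges which is a string graph.
\end{enumerate}
\end{theorem}

By Theorem~\ref{lower}, the first outcome cannot be omitted, and its exponent $1/2$ is best possible.
\smallskip

In Section~\ref{sec2}, we derive Theorems~\ref{ind} and~\ref{upper} from Theorem~\ref{structure}. Here we follow the key idea of~\cite{FPS24}: separators lead to a dense subgraph with about the same average degree, and a complete multipartite graph inside it drives an induction. Section~\ref{sec3} deals with curves on a fixed surface, where the second outcome of Theorem~\ref{structure} always occurs. We prove Theorem~\ref{structure} in Section~\ref{sec4} and Theorem~\ref{lower} in Section~\ref{sec5}, and we close with some open problems.
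\smallskip

Logarithms are to base $2$. Subgraphs need not be induced unless we say so. We write $\alpha(G)$ and $\omega(G)$ for the independence number and the clique number. All curves and maps are piecewise linear.

\section{Separators---Proofs of Theorems~\ref{ind} and~\ref{upper}}\label{sec2}

In this section we assume Theorem~\ref{structure}. The following separator theorem is due to Lee. It is also a special case of a theorem of Korhonen and Lokshtanov on excluded induced minors; see also~\cite{DRSW26}.

\begin{lemma}[\cite{Le17,KL24}]\label{sep}
For every $h$, there is $c_1\ge1$ such that every graph in $\RR_h$ with $n$ vertices and $m\geq 1$ edges has a vertex partition $S\cup V_1\cup V_2$ with $|S|\le c_1\sqrt m$, with $|V_1|,|V_2|\le 2n/3$, and with no edges between $V_1$ and $V_2$.
\end{lemma}

Fox, Pach, and Suk showed that the next lemma holds in every hereditary class with such separators.

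\begin{lemma}[{\cite[Lemma 3.1 and Section 5]{FPS24}}]\label{dense}
For every $h$, there is $C$ such that every graph in $\RR_h$ with average degree $d>0$ has an induced subgraph with average degree $d'\ge d/2$ and at most $Cd'$ vertices.
\end{lemma}

We also need two facts about string graphs. The first is \cite[Lemma 3.3]{FPS24}, which rests on \cite{FP12,To24}. The second is from \cite{FP14,Le17}. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present.

\begin{lemma}\label{string}
There are absolute constants $c_2,c_3>0$ such that every string graph $G$ with $n$ vertices has the following properties.
\begin{enumerate}
\item If $G$ has at least $\gamma n^2$ edges, where $\gamma>0$, then for some $q\ge2$ it has $q$ pairwise complete vertex sets, each of size at least $c_2\gamma n/q^2$.
\item If $G$ has no $K_{t,t}$ subgraph, where $t\ge2$, then it has at most $c_3(t\log t)n$ edges.
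\end{enumerate}
\end{lemma}

The second property fails in $\RR_h$. The first survives, because a clique of size $\delta\sqrt n$ is just large enough to serve as the required family of sets.

\begin{lemma}\label{parts}
For every $h$, there is $0<c_4\le1$ such that every graph in $\RR_h$ with $n$ vertices and at least $\gamma n^2$ edges, where $\gamma>0$, has $q$ pairwise complete vertex sets, each of size at least $c_4\gamma n/q^2$, for some $q\ge2$.
\end{lemma}

\begin{proof}
Lemma~\ref{dense} gives an induced subgraph with $n'\ge\gamma n$ vertices and at least $n'^2/(2C)$ edges. Apply Theorem~\ref{structure} to it. In the first outcome, it has a clique of size $q\ge\max(2,\delta\sqrt{n'})$. The vertices of this clique form $q$ sets of size $1\ge\delta^2n'/q^2$. In the second outcome, apply Lemma~\ref{string} to the string subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ind}]
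Fix $0<\epsilon\le1$, and put
\[\gamma=\left(\frac{\epsilon}{10c_1}\right)^2,\qquad C=\frac{20c_1}{\sqrt{c_4}},\qquad b=2\log\frac C\epsilon.\]
Then $b\ge2$ and $2^{b-2}c_4\gamma=1$. We show by induction on $n$ that every $n$-vertex graph $G\in\RR_h$ satisfies
\begin{equation}\label{product}
\alpha(G)\,\omega(G)^b\ge n^{1-\epsilon}.
\end{equation}
This is clear if $G$ has no edges. If $G$ has between $1$ and $\gamma n^2$ edges, take the partition from Lemma~\ref{sep}. Then $|S|\le\epsilon n/10$. Combining independent sets from $V_1$ and $V_2$, we get
\[\alpha(G)\,\omega(G)^b\ge|V_1|^{1-\epsilon}+|V_2|^{1-\epsilon}\ge\frac{n-|S|}{(2n/3)^\epsilon}\ge\left(1-\frac\epsilon{10}\right)\left(1+\frac{2\epsilon}5\right)n^{1-\epsilon}\ge n^{1-\epsilon}.\]
If $G$ has more than $\gamma n^2$ edges, take the $q$ sets from Lemma~\ref{parts}. One of them, say $X$, has $\omega(G[X])\le\omega(G)/q$. By induction,
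\[\alpha(G)\,\omega(G)^b\ge q^b|X|^{1-\epsilon}\ge q^{b-2}c_4\gamma\, n^{1-\epsilon}\ge n^{1-\epsilon}.\]
This proves \eqref{product}. For a $K_r$-free graph, choose $\epsilon=\log r/\log n$. We obtain
\[\alpha(G)\ge nr^{-1-b}=n\left(\frac{\epsilon}{\sqrt2\,C}\right)^{2\log r}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{color}]
We may assume that $\epsilon\le 1$ and that $G$ has an edge, so $n>2^{1/\delta}$. Use \eqref{product} with $\epsilon/3$ in place of $\epsilon$, and take $\delta\le\epsilon/(3b)$. Every set of $m$ vertices contains an independent set of size at least $mn^{-2\epsilon/3}$. Removing such sets one after another, we color $G$ with at most $n^{2\epsilon/3}\log n+1$ colors. This is at most $n^\epsilon$ if $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $d>0$ be the average degree. Lemma~\ref{dense} gives an induced subgraph with $n'\ge d/2$ vertices and $\Omega_h(n'^2)$ edges. By Theorem~\ref{structure} and Lemma~\ref{string}, either $\delta\sqrt{n'}<r$ or $\delta n'^2\le c_3(t\log t)n'$. Thus $d=O_h(r^2+t\log t)$. For the last assertion, take $r=2t$.
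\end{proof}

\section{A technical lemma for curves on surfaces}\label{sec3}

Our goal in this section is the following statement.

\begin{lemma}\label{surface}
For every compact surface $\Sigma$ and every $\epsilon>0$, there is $\delta>0$ with the following property. If $G$ is a region intersection graph over a graph embedded in $\Sigma$, and $G$ has $n$ vertices and at least $\epsilon n^2$ edges, then some subgraph of $G$ with at least $\delta n^2$ edges is a string graph.
\end{lemma}

Two devices in the proof, shortening the curves and considering arcs between two fixed curves, are borrowed from Fox and Pach~\cite{FP12}. We start with two topological facts. Surfaces are connected, and the Euler genus of a surface with boundary is that of the closed surface obtained by capping its holes. Euler genus is additive over the components of a graph (see \cite{MT01}). Hence, a surface of Euler genus $g$ contains at most $g$ disjoint nonplanar graphs. Let $L_g$ be the disjoint union of $g+1$ copies of $K_{3,3}$.

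\begin{lemma}\label{draw}
Under every map from $L_g$ to a surface of Euler genus at most $g$, some two edges with no common endpoint have intersecting images.
\end{lemma}

\begin{proof}
Otherwise, the images of the $g+1$ copies are disjoint graphs, and each of them is nonplanar by the Hanani--Tutte theorem~\cite{Tu70}.
\end{proof}

Let $I$ and $J$ be disjoint closed arcs in the boundary of a surface. An \emph{$I$--$J$ arc} is a simple arc from $I$ to $J$ that meets the boundary only at its ends. Two disjoint $I$--$J$ arcs, together with the parts of $I$ and $J$ between their ends, form a simple closed curve. If this curve bounds a disk, we call the disk a \emph{rectangle} between the two arcs. This happens whenever the curve is null-homotopic~\cite{Ep66}. A rectangle meets the boundary of the surface only in its two sides on $I$ and $J$. A path can leave it only through one of the two arcs.

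The next lemma is a version of the known fact that curve graphs have finite chromatic number. The argument with covers comes from \cite{Li00,BBF15}.

\begin{lemma}\label{arcs}
In a compact surface $\Sigma$, the $I$--$J$ arcs can be colored with a number of colors depending only on $\Sigma$ so that there is a rectangle between any two disjoint arcs of the same color.
\end{lemma}

\begin{proof}
Glue a torus with one hole to each boundary circle, obtaining a closed surface $\widehat\Sigma$. Let $N$ be the intersection of all subgroups of index at most $8$ in $\pi_1(\widehat\Sigma)$. This is a normal subgroup of finite index. Close up each $I$--$J$ arc using $I$, $J$, and a fixed path between them, and color it by the resulting element of $\pi_1(\widehat\Sigma)/N$.

Let $\sigma$ be the simple closed curve formed by two disjoint arcs of the same color. Its class lies in $N$, so its lifts to all covers of degree at most $8$ are closed. Let $\sigma'$ be a lift to the orientable double cover, or let $\sigma'=\sigma$ if $\widehat\Sigma$ is orientable. A nonseparating simple closed curve has a nonclosed lift to some double cover, so $\sigma'$ is separating. If both sides of $\sigma'$ have positive genus, take a double cover which is connected over each side. The two lifts of $\sigma'$ are then nonseparating, and one more double cover gives a contradiction. Thus $\sigma'$ bounds a disk. It follows that $\sigma$ is null-homotopic and bounds a disk in $\widehat\Sigma$. This disk contains none of the added tori, so it lies in $\Sigma$.
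\end{proof}

Here and in Section~\ref{sec4}, we argue by contradiction along a sequence of examples with $n\to\infty$. Asymptotic notation refers to this sequence. We pass to subsequences freely, so a quantity that is not $o(n^j)$ may be assumed to be $\Omega(n^j)$. We also use the standard fact that a graph with at most $n$ vertices and $\Omega(n^2)$ edges contains $\Omega(n^a)$ copies of any fixed bipartite graph with $a$ vertices.

\begin{proof}[Proof of Lemma~\ref{surface}]
We may assume that $\Sigma$ is closed. Let $g$ be its Euler genus. Tracing around a spanning tree of each region, we represent $G$ by $n$ simple curves in $\Sigma$ with finitely many intersection points, no three through one point. If the lemma fails, there is a sequence of such graphs for which
\begin{equation}\label{star}
\text{every subgraph of $G$ that is a string graph has $o(n^2)$ edges.}
\end{equation}
Necessarily $n\to\infty$. Complete bipartite graphs are string graphs, so $G$ has no complete bipartite subgraph with both parts of size $\Omega(n)$. A \emph{system} is a family of subarcs of our curves, at most one from each curve.

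\begin{claim}\label{grounded}
Let $U$ and $U'$ be disjoint subarcs of two of the curves. Let $\mathcal P$ be a system of arcs that join $U$ to $U'$ and otherwise avoid them, and let $\mathcal Q$ be a system of arcs disjoint from $U\cup U'$. Then only $o(n^2)$ pairs in $\mathcal P\times\mathcal Q$ intersect.
\end{claim}

Suppose that $\Omega(n^2)$ pairs intersect. Remove thin open disks around $U$ and $U'$. In the resulting surface $\Sigma'$, the members of $\mathcal P$ become $I$--$J$ arcs, for suitable arcs $I$ and $J$ of the two boundary circles. Call two of them \emph{parallel} if they are homotopic through paths from $I$ to $J$. Within a color class from Lemma~\ref{arcs}, any two arcs that are not parallel intersect. Since $G$ has no complete bipartite subgraph with linear parts, all but $o(n)$ arcs of each color are parallel to one another. We may therefore assume that all members of $\mathcal P$ are parallel.

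We will use the following observation twice. Let $\mathcal A$ be a family of between $\Omega(n)$ and $n$ parallel arcs in some surface, with $o(n^2)$ intersecting pairs, and fix an integer $m$. Order the arcs by their starting points. All but $o(n)$ of them meet only $o(n)$ others. Among these, choose pairwise disjoint arcs $A_0,\dots,A_m$ so that $A_i$ has rank $i|\mathcal A|/m+o(n)$. Let $D_i$ be the rectangle between $A_{i-1}$ and $A_i$. These rectangles lie side by side. Let $\mathcal A_i$ consist of the arcs in $D_i$ that avoid $A_{i-1}$ and $A_i$, so that $|\mathcal A_i|=|\mathcal A|/m+o(n)$. For $1<i<m$, we have the following.
\begin{quote}
$(*)$ A curve that meets $D_i$ and is not contained in $D_{i-1}\cup D_i\cup D_{i+1}$ meets all members of $\mathcal A_{i-1}$ or all members of $\mathcal A_{i+1}$.
\end{quote}
Indeed, if it missed one member of each family, it would be confined to the rectangle between them.

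First we show that only $o(n^2)$ pairs of members of $\mathcal P$ intersect. Lift each $P\in\mathcal P$ to an arc $\widetilde P$ in the universal cover of $\Sigma'$, starting on a fixed lift $\widetilde I$ of $I$. All these arcs end on the same lift $\widetilde J$ of $J$. The cover is planar, so their intersection graph is a string graph. It is a subgraph of $G$, and by \eqref{star} it has $o(n^2)$ edges. Thus the observation applies to the lifts.

Suppose that at least $\eta n^2$ pairs in $\mathcal P$ intersect, and take $m>10/\eta$. For $\Omega(n^2)$ of these pairs $(P,P')$, the lift $\widetilde P$ belongs to some $\mathcal A_i$ with $1<i<m$ and is disjoint from $\widetilde{P'}$. Then $\widetilde P$ meets another lift of $P'$. That lift starts at a boundary point outside $\widetilde I\cup\widetilde J$, and hence outside all the rectangles. By $(*)$, the arc $P'$ meets the projections of all members of some $\mathcal A_j$. There are $\Omega(n)$ such arcs $P'$, and $\Omega(n)$ of them have the same $j$. This gives a complete bipartite subgraph with linear parts, a contradiction.

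We can now apply the observation to $\mathcal P$ itself, in $\Sigma'$. For some fixed $\eta>0$, there are $\Omega(n)$ members of $\mathcal Q$ that each meet at least $\eta n$ members of $\mathcal P$. If $m>10/\eta$, each of them meets arcs from at least four of the families $\mathcal A_i$. By $(*)$, it meets all members of some $\mathcal A_j$. We reach the same contradiction, and Claim~\ref{grounded} follows.

\begin{claim}\label{shorten}
There is a system $\mathcal U$ with $o(n^2)$ intersecting pairs in which $\Omega(n)$ members each meet $\Omega(n)$ of the original curves.
\end{claim}

Let $d=\lceil\gamma n\rceil$, where $\gamma>0$ is small in terms of $\epsilon$ and $g$. Treat the curves one at a time. Follow each curve from one end, and stop just after it has met $d$ of the arcs chosen earlier. If this never happens, choose the whole curve. The chosen arcs have at most $dn$ intersecting pairs. In particular, the curves that were not stopped span at most $dn$ edges of $G$. So at least $\epsilon n/2$ curves were stopped.

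Apply Lemma~\ref{sep} repeatedly to the intersection graph of the chosen arcs, until every component has at most $\epsilon n/(8g+8)$ vertices. The number of applications is bounded in terms of $\epsilon$ and $g$, and each deletes at most $c_1\sqrt{dn}$ arcs. For small $\gamma$, we delete at most $\epsilon n/8$ arcs in all. The arcs of each remaining component form a graph embedded in $\Sigma$. These graphs are disjoint, so at most $g$ of them are nonplanar. Delete those too, and let $\mathcal U$ be what is left. Its intersection graph is a string graph, so it has $o(n^2)$ edges by \eqref{star}. At least $\epsilon n/4$ members of $\mathcal U$ were stopped, and each of these meets $d$ curves. This proves Claim~\ref{shorten}.
\smallskip

To finish the proof, let $a$ and $b$ be the numbers of vertices and edges of $L_g$. Choose an arc $U_x\in\mathcal U$ for each vertex $x$ of $L_g$, and an original curve $W_e$ for each edge $e$, so that every $W_e$ meets every $U_x$. By Claim~\ref{shorten}, there are $\Omega(n^{a+b})$ such choices in which the arcs $U_x$ are pairwise disjoint and all $a+b$ objects come from different curves. For $e=xy$, let $P_e$ be a minimal subarc of $W_e$ joining $U_x$ to $U_y$, selected by a rule that depends only on $W_e$, $U_x$, and $U_y$. Draw $e$ inside $U_x\cup P_e\cup U_y$. By Lemma~\ref{draw}, one of the following occurs.
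\begin{enumerate}
\item Some $P_e$ meets an arc $U_z$ with $z\notin e$.
\item No $P_e$ does so, and $P_e$ meets $P_f$ for two edges $e,f$ with no common endpoint.
\end{enumerate}
The same case, with the same indices, occurs for $\Omega(n^{a+b})$ choices. In the first case, fix all objects except $W_e$ and $U_z$. In the second, fix all except $W_e$ and $W_f$. By averaging, we can do this so that $\Omega(n^2)$ choices remain. Either way we contradict Claim~\ref{grounded}, applied with $U=U_x$ and $U'=U_y$, where $e=xy$.
\end{proof}

\section{Back to excluded minors---Proof of Theorem~\ref{structure}}\label{sec4}

A graph is \emph{$k$-almost embeddable} if, after deleting at most $k$ \emph{apex} vertices, it can be written as $H_0\cup H_1\cup\dots\cup H_\ell$ with $\ell\le k$, where the following conditions hold.
\begin{enumerate}
\item $H_0$ is embedded in a compact surface of Euler genus at most $k$ with $\ell$ boundary circles, and it meets the boundary only in vertices.
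\item The graphs $H_1,\dots,H_\ell$, called \emph{vortices}, are pairwise disjoint. The intersection $H_0\cap H_i$ consists of the vertices $z_1,\dots,z_m$ on the $i$th circle, listed in their order around it. We call these vertices \emph{ports}.
\item $H_i$ has a path decomposition with bags $B(z_1),\dots,B(z_m)$ of size at most $k$, where $z_j\in B(z_j)$.
\end{enumerate}
In a tree decomposition, the \emph{torso} of a bag is the graph induced on that bag, with its intersection with each neighboring bag turned into a clique. We use the structure theorem of Robertson and Seymour~\cite{RS03}, together with its converse (see Joret and Wood~\cite{JW13}).

\begin{lemma}[\cite{RS03,JW13}]\label{RS}
For every $h$, there is $k$ such that every graph with no $K_h$ minor has a tree decomposition whose torsos are $k$-almost embeddable. For every $k$, there is $h'$ such that no $k$-almost embeddable graph has a $K_{h'}$ minor.
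\end{lemma}

\begin{proof}[Proof of Theorem~\ref{structure}]
Suppose that the theorem fails for some $h$ and $\epsilon$. Then there is a sequence of graphs $G\in\RR_h$ with at least $\epsilon n^2$ edges that satisfy \eqref{star} and have $\omega=\omega(G)=o(\sqrt n)$. Each vertex of the host lies in at most $\omega$ regions. We will shrink the regions until they lie in a surface, keeping $\Omega(n^2)$ intersecting pairs. This contradicts Lemma~\ref{surface}.
\smallskip

\noindent\emph{Passing to one torso.} Take the decomposition and the constants $k,h'$ from Lemma~\ref{RS}, and root the tree. The intersection of two neighboring bags is a clique in a torso, so it has fewer than $h'$ vertices. The nodes whose bags meet $R_v$ form a subtree. Let $\tau(v)$ be its highest node.

Suppose that $uv\in E(G)$ and $\tau(u)\ne\tau(v)$. Then one of these nodes, say $\tau(v)$, is a descendant of the other. The region $R_u$ meets the intersection of the bags at $\tau(v)$ and at its parent. Hence there are at most $h'\omega n=o(n^2)$ such edges. All other edges lie inside the classes $\tau^{-1}(x)$. One class therefore has average degree $\Omega(n)$, and it spans $\Omega(n^2)$ edges.

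Keep only this class, and replace each of its regions by its intersection with the bag at $x$. The new sets are connected in the torso. If two old regions intersect, then the new ones intersect or are joined by an edge of the torso. The class contains $\Omega(n^{2h'})$ copies of $K_{h',h'}$. If only $o(n^2)$ pairs of new regions intersected, then one copy would have pairwise disjoint regions. These would form a $K_{h',h'}$ minor, and hence a $K_{h'}$ minor, in the torso. So $\Omega(n^2)$ pairs of new regions intersect.

Discard the at most $k\omega$ regions that contain an apex vertex. We are left with regions in $H_0\cup\dots\cup H_\ell$, still denoted by $R_v$. Their intersection graph is a subgraph of $G$ with at least $\epsilon'n^2$ edges, for a fixed $\epsilon'>0$. We may assume that the surface $\Sigma$ containing $H_0$ is the same along the sequence.
\smallskip

\noindent\emph{The vortices.} An \emph{interval} is a set of ports that are consecutive in the path decomposition of one vortex. We identify it with the boundary arc that it spans. A region \emph{visits} a port $z$ if it meets $B(z)$, and it visits an interval if it visits one of its ports. Each port is visited by at most $k\omega$ regions. The next claim is the source of the exponent $1/2$.

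\begin{claim}\label{three}
Fix $M$. For any partition of the ports into at most $M$ intervals, only $O(\omega^2)=o(n)$ regions visit three or more intervals.
\end{claim}

Ignore the $O(\omega)$ regions that visit the first or last port of an interval. Let $R$ be any other region that visits at least three intervals. The bags containing a given vertex are consecutive. So for each vortex vertex of $R$, they all belong to one interval, and this interval is the same for the two ends of a vortex edge in $R$. Take a shortest path in $R$ between vortex vertices that belong to different intervals $I$ and $J$. It lies in $H_0$ and is an $I$--$J$ arc. Denote it by $a(R)$, and let $S(R)$ be the union of the bags at its two ends.

Classify the regions by the pair $(I,J)$ and by the color of $a(R)$ from Lemma~\ref{arcs}. There are $O(1)$ classes, so it is enough to bound the size of one of them. For disjoint regions $R,R'$ in this class, write $R\prec R'$ if $a(R)$ starts before $a(R')$ along $I$. We show that
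\begin{equation}\label{trap}
\text{if $R^-\prec R$ and $R\prec R^+$, then $R$ meets $S(R^-)\cup S(R^+)$.}
\end{equation}
Here $R^-$ and $R^+$ are allowed to intersect.

The rectangle between $a(R^-)$ and $a(R)$ and the rectangle between $a(R)$ and $a(R^+)$ lie on opposite sides of $a(R)$. Their union $D$ is therefore a neighborhood of $a(R)$, and a path can leave $D$ only through $a(R^-)\cup a(R^+)$. Moreover, $D$ meets the boundary of $\Sigma$ in one subarc of $I$ and one of $J$, whose ends are the ends of $a(R^-)$ and $a(R^+)$. Let $Z$ be the set of ports in the interiors of these two subarcs.

Suppose that $R$ avoids $S(R^-)\cup S(R^+)$. If a vertex of $R$ lies in a bag indexed by $Z$, then all bags containing it are indexed by $Z$. In particular, a port in $R$ lies in such a bag if and only if it lies in $D$. Let $Y$ be the set of vertices of $R$ that lie in $D$ or in a bag indexed by $Z$. It contains $a(R)$. No edge of $H_0$ joins $Y$ to $R\setminus Y$, because $R$ is disjoint from $a(R^-)$ and $a(R^+)$. No vortex edge does so either, because its ends share a bag. As $R$ is connected, $Y=R$. But then $R$ visits only $I$ and $J$. This contradiction proves \eqref{trap}.

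By \eqref{trap}, each region $R$ in the class meets $S(R^-)$ for all $R^-\prec R$, or meets $S(R^+)$ for all $R^+\succ R$. By symmetry, we may assume that at least half of the regions are of the first kind. For any $R^-$, at most $2k\omega$ regions meet $S(R^-)$. So among the regions of the first kind, each is disjoint from at most $2k\omega$ that come later along $I$. A greedy coloring splits them into $2k\omega+1$ families, each of which is pairwise intersecting. The class thus has at most $2\omega(2k\omega+1)$ members, proving Claim~\ref{three}.
\smallskip

\noindent\emph{Passing to the surface.} Fix $\eta>0$, small in terms of $\epsilon'$ and $k$. Split the ports of each vortex greedily into intervals, so that each interval is visited by at most $2\eta n$ regions, and each except the last by at least $\eta n$ regions. There are at most $3/\eta+k$ intervals in total. Otherwise, keep $\lceil3/\eta\rceil$ intervals with at least $\eta n$ visitors each, and merge the others into $O(1)$ intervals. The kept intervals receive at least $3n$ visits, whereas Claim~\ref{three} allows only $2n+o(n)$.

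It follows that only $O_k(\eta n^2)$ pairs of regions visit a common interval. Call these pairs \emph{close}. Using Claim~\ref{three} again, discard the $o(n)$ regions that visit more than two intervals.

For each intersecting pair $R_u,R_v$ that is not close, choose a common vertex. It lies in $H_0$ and in no vortex. Let $P(u,v)$ be the component of $H_0[R_u\cap V(H_0)]$ containing it, and define $P(v,u)$ likewise. If $R_u$ visits no interval, then $P(u,v)=R_u$. In this case let the \emph{base} $\beta_u$ be any vertex of $R_u$. Otherwise, $P(u,v)$ contains a port. In this case let $\beta_u$ be one of the at most two intervals visited by $R_u$, chosen at random.

Call the pair $uv$ \emph{good} if $P(u,v)$ meets $\beta_u$ and $P(v,u)$ meets $\beta_v$. This has probability at least $1/4$. Fix bases for which there are at least $\epsilon'n^2/8$ good pairs. They form at least $cn^{6k+6}$ copies of $L_k$, where $c>0$ depends only on $\epsilon'$ and $k$. If $\eta$ is small enough, at least half of these copies contain no close pair of vertices.

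Map such a copy to $\Sigma$ by placing each vertex $u$ in $\beta_u$, and drawing each edge $uv$ inside
\[\beta_u\cup P(u,v)\cup P(v,u)\cup\beta_v.\]
If $\beta_u$ is an interval, then it avoids the regions and bases of all other vertices of the copy. If not, then it lies in $P(u,v)$. So Lemma~\ref{draw} gives four distinct vertices $u,v,u',v'$ of the copy for which $P(u,v)$ meets $P(u',v')$. Altogether there are $\Omega(n^4)$ quadruples with this property.

Finally, choose $f(u)\in V(G)$ uniformly and independently for each $u$. Replace $R_u$ by $P(u,f(u))$ if this is defined, and discard it otherwise. The expected number of intersecting pairs is $\Omega(n^2)$. The new regions are connected in $H_0$, which is embedded in $\Sigma$. By Lemma~\ref{surface}, $G$ contains a string graph with $\Omega(n^2)$ edges, contrary to \eqref{star}.
\end{proof}

\section{Pebbling---Proof of Theorem~\ref{lower}}\label{sec5}

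We represent the complement of a sparse random graph over a planar grid with one vortex. The representation records a play of Bennett's reversible pebble game~\cite{Be89}. To save pebbles, we treat the most expensive predecessors first, as in the algorithm of Sethi and Ullman~\cite{SU70}.

\begin{proof}[Proof of Theorem~\ref{lower}]
We may assume that $\epsilon<1/2$. Put
\[p=n^{-(1+\epsilon)/2},\qquad\lambda=10p\log n,\qquad q=\lceil4/\epsilon\rceil.\]
Form a random graph $F$ on $\{1,\dots,n\}$ by joining each pair $u,v$ with $|u-v|\ge1/p$ independently with probability $p$. With probability tending to $1$, it has the following properties.
\begin{enumerate}
\item[(a)] For all $u<v$, the vertex $v$ has at most $\lambda(v-u)$ neighbors in $\{u,\dots,v-1\}$.
\item[(b)] Every set of at most $\sqrt n$ vertices induces a $2q$-colorable graph.
\item[(c)] There is an edge between any two disjoint sets of size $t=\lceil10p^{-1}\log n\rceil$.
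\end{enumerate}
In (a), there is nothing to prove if $v-u<1/p$. Otherwise, the Chernoff bound shows that the pair fails with probability at most $n^{-10}$. For (b), the expected number of sets of size $m\le\sqrt n$ that span at least $qm$ edges is at most
\[n^m\left(\frac{emp}{2q}\right)^{qm}\le n^{(1-q\epsilon/2)m}\le n^{-m}.\]
So with high probability, every subgraph on at most $\sqrt n$ vertices has a vertex of degree less than $2q$. In (c), at least $t^2/2$ pairs between the two sets may be edges, so the probability of failure is at most $n^{2t}e^{-pt^2/2}=o(1)$.

Fix such a graph $F$, and let $G$ be its complement. By (a), $G$ has $(1-o(1))\binom n2$ edges. By (c), it contains no $K_{t,t}$, and $t\le n^{1/2+\epsilon}$ for large $n$. It remains to show that $G\in\RR_h$, where $h$ depends only on $q$.
\smallskip

Each vertex of $F$ may carry a pebble. To \emph{switch} a vertex is to put a pebble on it if it has none, and to remove its pebble otherwise. We define a recursive procedure $T(v)$, to be called only when no vertex smaller than $v$ has a pebble. Let $u_1>\dots>u_r$ be the neighbors of $v$ in $F$ that are smaller than $v$. The procedure is
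\[T(u_1),\ \dots,\ T(u_r),\quad\text{switch }v,\quad T(u_r),\ \dots,\ T(u_1).\]
By induction, all these calls are legal, and the net effect of $T(v)$ is to switch $v$. Furthermore,
\begin{equation}\label{switch}
\text{when $v$ is switched, a vertex $u<v$ has a pebble if and only if $uv\in E(F)$.}
\end{equation}
During $T(v)$, at most $\lambda v+1$ of the vertices $1,\dots,v$ carry pebbles at any one time. Indeed, during a call to $T(u_i)$, the only ones larger than $u_i$ are $u_1,\dots,u_{i-1}$ and possibly $v$. By induction and (a), the total is at most
\[i+\lambda u_i+1\le\lambda(v-u_i)+\lambda u_i+1=\lambda v+1.\]

Starting with no pebbles, run $T(1),T(1),T(2),T(2),\dots,T(n),T(n)$. Let $N$ be the total number of switches, and let $S_x$ be the set of pebbled vertices after $x$ switches. For large $n$, we have $|S_x|\le\lambda n+1\le\sqrt n$. By (b), $F[S_x]$ has a proper coloring $\phi_x$ with colors $1,\dots,2q$.
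\smallskip

The host $H$ consists of the grid on the points $(x,y)$, where $1\le x\le N$ and $0\le y\le n$, together with vertices $b_{x,j}$, where $0\le x\le N$ and $1\le j\le2q$. For each $1\le x\le N$, we make
\[\{(x,0)\}\cup\{b_{x-1,j},\,b_{x,j}:1\le j\le2q\}\]
a clique. These cliques are the bags of a single vortex along the bottom row. So $H$ is $(4q+1)$-almost embeddable, and by Lemma~\ref{RS} it has no $K_h$ minor for some $h=h(q)$. Let $R_v$ consist of
\begin{enumerate}
\item the vertex $b_{x,\phi_x(v)}$, whenever $v\in S_x$,
\item the point $(x,v)$, whenever $v\notin S_{x-1}\cup S_x$, and
\item the points $(x,0),(x,1),\dots,(x,v)$, whenever the $x$th switch is at $v$.
\end{enumerate}
Thus $R_v$ runs along row $v$ while $v$ has no pebble, and through the vortex while it has one. It passes between the two along a column. In particular, it is connected.

If $R_u$ and $R_v$ share a vertex $b_{x,j}$, then $\phi_x(u)=\phi_x(v)$, so $uv\notin E(F)$. For $u<v$, they share a grid point exactly when $v$ is switched at a moment when $u$ has no pebble. Every vertex is switched at some time, so by \eqref{switch} this happens if and only if $uv\notin E(F)$. Hence the intersection graph of the regions is $G$.
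\end{proof}

\section{Concluding remarks}\label{sec6}

\textbf{A.} The proof of Theorem~\ref{upper}, with Lemma~\ref{surface} in place of Theorem~\ref{structure}, shows that $K_{t,t}$-free intersection graphs of $n$ curves on a fixed surface have $O((t\log t)n)$ edges. So handles do not change the order of magnitude, while a single vortex does. Our lower bound approaches the exponent $2$ only as $h$ grows. We do not know the right exponent for a fixed large $h$.

\begin{problem}
Is there a fixed $h$ for which $K_{t,t}$-free graphs in $\RR_h$ can have average degree $t^{2-o(1)}$?
\end{problem}

\noindent\textbf{B.} The exponent in Theorem~\ref{main} depends on the excluded minor, and we have not tried to estimate it. In view of Theorem~\ref{upper}, one may ask whether there is an absolute constant $c>0$ such that every $n$-vertex graph in $\RR_h$ has a clique or an independent set of size $\Omega_h(n^c)$.
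\medskip

\noindent\textbf{C.} Lemma~\ref{sep}, and hence Lemma~\ref{dense}, holds for all graphs that exclude a fixed induced minor~\cite{KL24}. Theorem~\ref{structure} does not. For large $s$, complements of suitable sparse random graphs have independence number less than $s$ and contain $K_{t,t}$ only for $t\le n^{O(1/s)}$. However, the induction in Section~\ref{sec2} still works if the factor $q^2$ in Lemma~\ref{parts} is replaced by any fixed power of $q$. The following statement would therefore imply Conjecture~\ref{EH} for all these classes.

\begin{conjecture}
For every graph $H$ and every $\gamma>0$, there is $C$ such that every graph with $n$ vertices, at least $\gamma n^2$ edges, and no induced $H$ minor has $q$ pairwise complete vertex sets of size at least $n/q^C$, for some $q\ge2$.
\end{conjecture}

\end{document}
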